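# Criticality in the intrinsic geometry of the energy shell: an exact spectral criterion for mean-field rotor Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cairano has proposed that the critical energies of a mean-field rotor Hamiltonian are the zeros of a quadratic form extracted from the mean curvature of the energy shell. We show that this criterion can give wrong energies when different harmonics are coupled. We replace it by an exact criterion, valid on every branch and for every smooth interaction of finitely many collective variables. A form built from the Ricci curvature of the shell has the same index and nullity as the negative Hessian of the microcanonical entropy. Our main theorem expresses through this form the large-$N$ limit of the spectral gap of the shell's Laplace–Beltrami operator, with no nondegeneracy assumption. The limit is positive exactly when one stationary state is stable and all the others are unstable.

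**Keywords:** phase transitions; mean-field rotors; microcanonical ensemble; Ricci curvature; spectral gap.

## 1. Introduction

### In what sense does an energy shell lose rigidity?

Geometric approaches to phase transitions look for the transition in the shape of the level sets of the energy [2]. For rotors with a quadratic trigonometric interaction, Di Cairano [1] expands the trace of the Weingarten operator around the disordered state. He obtains a quadratic form $\mathcal C(\varepsilon)$ in the order parameters, and interprets $\det\mathcal C=0$ as a loss of rigidity that marks a critical energy.

Three questions remain. The link between $\mathcal C$ and thermodynamic stability is checked only on examples, and for the mixed-harmonic example the geometric and canonical formulas displayed in [1] differ. The explicit criterion covers only the disordered branch. Finally, no invariant of the shell is shown to degenerate at the transition.

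### The exact criterion for mean-field rotor models

We answer these questions for all Hamiltonians

$$
H=\sum_{i=1}^N\frac{p_i^2}{2}+NU(m),\qquad m=\frac1N\sum_{i=1}^N\Phi(\theta_i),
\tag{1}
$$

with smooth $U$ and $\Phi$.

1. The form $\mathcal C$ is a symmetrized product of the stability matrix with another matrix. Its zeros need not be critical energies (Sections 3.1 and 5.2).
2. The expression $|\nabla X|^2+\mathrm{Ric}(X,X)$, evaluated on collective tangent fields, detects every marginal or unstable mode on every branch (Proposition 1).
3. The spectral gap of the shell converges to an explicit limit (Theorem 2). The theorem covers the whole shell above the maximal potential energy. At any energy, it covers regions of the shell where the kinetic energy per rotor stays bounded away from zero.

For example, the shell of the Hamiltonian mean-field (HMF) model at energy density $\varepsilon\ge3/4$ satisfies

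$$
\lim_{N\to\infty}\lambda_1=\min\Big\{\frac{4\varepsilon-3}{4\varepsilon-2},\ \frac1{2\varepsilon-1}\Big\}.
\tag{2}
$$

### Why the shell needs its own analysis

Gori [3] considered the first Laplace–Beltrami eigenvalue of level sets in connection with phase transitions. Arezzo and Scardicchio [4] obtained bounds for Brownian motion on the microcanonical surface of the discrete nonlinear Schrödinger equation.

More is known for canonical measures with a flat metric. Becker and Menegaki [5] found the order of the gap in mean-field $O(n)$ models. Uniform logarithmic Sobolev inequalities follow from conditions on the free energy [6,7]. The closest result is due to Delgadino, Gvalani and Rosenzweig [8], who identify the limit of the logarithmic Sobolev constant for pair interactions. That limit is positive only if the stationary state is unique, and in that regime their proof also uses a sharp Poincaré inequality.

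Theorem 2 allows an arbitrary set of stationary states, and shows that saddles contribute a term to the limiting gap without closing it. It also treats the curved metric of the shell, and includes states of negative specific heat, which are canonically unstable.

Several ideas are borrowed. The relation between Bochner's expression and the Hessian of entropy comes from optimal transport [9]. The one-site use of Bochner's identity follows [10,11]. Localization and harmonic approximation follow the fixed-dimensional theory [12]. Isolating a phase by modifying the energy away from it is an idea of Monmarché (see [7]). The work here is to obtain sharp constants on a manifold of dimension $2N-1$.

## 2. The geometric microcanonical framework

### 2.1 Shells and windows

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Phi=(\phi_1,\dots,\phi_r):\mathbb T\to\mathbb R^r$, with $1,\phi_1,\dots,\phi_r$ linearly independent. Let $\mathcal K$ be the convex hull of $\Phi(\mathbb T)$, and write $\langle\psi\rangle_N=N^{-1}\sum_i\psi(\theta_i)$. Primes denote $\theta$-derivatives of functions on $\mathbb T$, and $m$-derivatives of functions on $\mathbb R^r$.

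The shell $\Sigma=\{H=N\varepsilon\}$ carries the metric induced by the flat metric of phase space. On it,

$$
|p|^2=Nc(m),\qquad c(m)=2(\varepsilon-U(m)).
$$

A *window* is a bounded open set $O\subset\mathbb R^r$ with $c>0$ on $\overline O$. The region $\Sigma(O)=\Sigma\cap\{m\in O\}$ is smooth. If $\varepsilon>\max_{\mathcal K}U$, we can take $O\supset\mathcal K$, and $\Sigma(O)$ is then the whole shell, a closed manifold. Constants $C$ and error terms below are uniform in $N$ and in the point of $\Sigma(O)$.

### 2.2 Entropy and stationary states

Put

$$
G=-\tfrac12\log c,\qquad P=\frac{U'U'^{\mathsf T}}{c},\qquad\text{so that}\qquad G''=\frac{U''+2P}{c}.
$$

Define $v_m=U'(m)\cdot\Phi$ and $w_m=G'(m)\cdot\Phi=v_m/c(m)$. Let $\langle\cdot\rangle_m$ be the average under the probability density $\rho_m\propto e^{-w_m}$.

Let $I(m)=\sup_h[h\cdot m-\log\int e^{h\cdot\Phi}d\theta/2\pi]$. On the interior of $\mathcal K$, the map $I'$ is the inverse of the diffeomorphism sending $h$ to the mean of $\Phi$ under the density proportional to $e^{h\cdot\Phi}$. Also, $I''$ is the inverse covariance of $\Phi$, and $|I'|\to\infty$ at the boundary [13].

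Up to a constant, the microcanonical entropy at given $m$ is $s=-I-G$. A *stationary state* is a critical point $z$ of $s$, or equivalently a solution of $z=\langle\Phi\rangle_z$. Its stability matrix is

$$
S(z)=-s''(z)=\Gamma_z^{-1}+G''(z),\qquad \Gamma_z=\mathrm{Cov}_{\rho_z}(\Phi).
\tag{3}
$$

We call $z$ *stable* if $S>0$, *unstable* if $S$ has a negative eigenvalue, and *marginal* otherwise.

## 3. Collective expansion of the curvature

### 3.1 Mean curvature

The operator norm of $\operatorname{Hess}H$ is bounded and $|\nabla H|^2\ge Nc$. Up to $O(N^{-1})$, the Weingarten trace of [1], normalized to be of order one, is therefore

$$
\kappa=\frac{\operatorname{Tr}\operatorname{Hess}H}{|\nabla H|^2}
=\frac{1+\langle v_m''\rangle_N}{c+\langle v_m'^2\rangle_N}+O(N^{-1}).
$$

Suppose the empirical distribution of the angles tends to the maximum-entropy density at $m$, which is proportional to $e^{I'(m)\cdot\Phi}$. Let $Q$ be the mean of $\Phi'\Phi'^{\mathsf T}$ under it. Integration by parts shows that the mean of $v_m''$ is $-U'^{\mathsf T}QI'=U'^{\mathsf T}Q(s'+U'/c)$. Hence

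$$
\kappa\longrightarrow\frac1{c(m)}+\frac{U'^{\mathsf T}Q\,s'}{c(m)+U'^{\mathsf T}QU'}.
\tag{4}
$$

In particular, $\kappa\to1/c(z)$ at every stationary state.

In the class of [1], $U=v_0-\frac12m^{\mathsf T}Jm$, the $\phi_a$ are sines and cosines, and $\Phi''=-D\Phi$. At $m=0$ we have $Q=D/2$ and $S=2-J/c$. The quadratic part of the last term in (4) is then $m^{\mathsf T}\mathcal Cm$, with

$$
\mathcal C=\frac{JDS+SDJ}{4c}.
\tag{5}
$$

This is exactly the form of [1]. If $J$ is invertible and commutes with $D$, then $\mathcal C=JDS/2c$ and its zeros are correct.

In general, $x\in\ker S$ gives $x^{\mathsf T}\mathcal Cx=0$ but $\mathcal Cx=SDx/2$. Unless $D$ preserves $\ker S$, the form $\mathcal C$ is thus already indefinite at the true threshold.

### 3.2 Ricci curvature

The second fundamental form $\mathrm{II}$ is the tangential part of $\operatorname{Hess}H/|\nabla H|$. The Gauss equation gives

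$$
\mathrm{Ric}(X,X)=\operatorname{Tr}\mathrm{II}\cdot\mathrm{II}(X,X)-|\mathrm{II}X|^2
=\kappa\operatorname{Hess}H(X,X)+O(|X|^2/N).
\tag{6}
$$

For a smooth function $u$ on $\mathbb T$, define the *collective field*

$$
X_u=N^{-1/2}\big(u(\theta_i),\,a\,p_i\big)_{i=1}^N,\qquad a=-\langle v_m'u\rangle_N/c(m).
$$

It displaces each angle by $u$ and rescales the momenta so that $dH(X_u)=0$. Directly,

$$
|X_u|^2=\langle u^2\rangle_N+a^2c,\qquad
\operatorname{Hess}H(X_u,X_u)=\langle v_m''u^2\rangle_N+\langle\Phi'u\rangle_N^{\mathsf T}U''\langle\Phi'u\rangle_N+a^2c.
$$

The ambient Jacobian of $X_u$ is $N^{-1/2}\operatorname{diag}(u'(\theta_i),a,\dots,a)$ plus a rank-one matrix of norm $O(N^{-1/2})$. Tangential projection adds another matrix of bounded rank and norm $O(N^{-1/2})$. The covariant derivative therefore satisfies

$$
|\nabla X_u|^2=\langle u'^2\rangle_N+a^2+O(N^{-1}).
$$

For $m\in\overline O$, set $b_m(u)=\langle\Phi'u\rangle_m$ and

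$$
\begin{aligned}
T_m(u)&=\langle u'^2+w_m''u^2\rangle_m,\\
\mathcal R_m(u)&=T_m(u)+b_m(u)^{\mathsf T}G''(m)\,b_m(u),\\
g_m(u)&=\langle u^2\rangle_m+b_m(u)^{\mathsf T}P(m)\,b_m(u).
\end{aligned}
\tag{7}
$$

Let $z$ be stationary, and take points of $\Sigma$ whose empirical distributions tend to $\rho_z$. Then $\kappa\to1/c$ and $a^2\to b^{\mathsf T}Pb/c$, so the preceding formulas give

$$
|X_u|^2\to g_z(u),\qquad |\nabla X_u|^2+\mathrm{Ric}(X_u,X_u)\to\mathcal R_z(u).
\tag{8}
$$

We call $\mathcal R_z$ the *collective Ricci form*.

## 4. Spectral criterion for criticality

### 4.1 Eigenmodes of the collective Ricci form

Let $\mathcal H=\{u\in H^1(\mathbb T):\int u\,d\theta=0\}$. On $\mathcal H$, the form $\mathcal R_m$ has eigenvalues $\mu_1(m)\le\mu_2(m)\le\cdots\to\infty$ relative to $g_m$. The eigenfunctions are smooth, and the eigenvalues are continuous in $m$ by the min–max principle.

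The adjoint of $d/d\theta$ in $L^2(\rho_m)$ is $\delta u=w_m'u-u'$. Integration by parts gives

$$
T_m(u)=\langle(\delta u)^2\rangle_m,\qquad b_m(u)=\langle\Phi\,\delta u\rangle_m.
$$

Moreover, $\delta$ maps $\mathcal H$ bijectively onto the centered functions of $L^2(\rho_m)$. Indeed, the solutions of $\delta u=\zeta$ are $-\rho_m^{-1}(\int_0^\theta\rho_m\zeta+\text{const})$, and exactly one lies in $\mathcal H$.

At a stationary state, decompose $\delta u=b\cdot\Gamma_z^{-1}(\Phi-z)+\zeta_\perp$, where $b=b_z(u)$ and $\zeta_\perp$ is orthogonal to $1,\phi_1,\dots,\phi_r$. Then

$$
\mathcal R_z(u)=b^{\mathsf T}S(z)\,b+\langle\zeta_\perp^2\rangle_z.
\tag{9}
$$

Since $b$ and $\zeta_\perp$ are independent coordinates on $\mathcal H$, we have proved the local criterion.

**Proposition 1.** *At every stationary state $z$, the form $\mathcal R_z$ on $\mathcal H$ has the same number of negative eigenvalues, and the same nullity, as $S(z)$.*

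On the disordered branch of [1], take $u=x\cdot\Phi'$ in (7). The $\mu_j$ are then the eigenvalues of

$$
D-\frac1{2c}D^{1/2}JD^{1/2}=\tfrac12D^{1/2}SD^{1/2},
\tag{10}
$$

together with $k^2$ for each mode of frequency $k\ge1$ absent from $\Phi$. The matrix (10) replaces $\mathcal C$. It is congruent to $S$ for every $J$.

### 4.2 The spectral gap of the shell

Define

$$
\tau(m)=\min_{u\in\mathcal H\setminus\{0\}}\frac{T_m(u)}{\langle u^2\rangle_m},\qquad e(m)=\sum_j\max\{-\mu_j(m),0\}.
$$

Both are continuous, and the sum has at most $r$ nonzero terms. The number $\tau(m)>0$ is the first nonzero eigenvalue of the one-rotor operator $\psi\mapsto\delta\psi'$.

Let $\lambda_0\le\lambda_1$ be the two lowest Dirichlet eigenvalues of the Laplace–Beltrami operator of $\Sigma(O)$. For the whole shell, $\lambda_0=0$ and $\lambda_1$ is the usual spectral gap.

**Theorem 2.** *Let $O$ be a window with no stationary state on its boundary, and let $Z$ be the set of stationary states in $O$. Suppose that $m_*\in Z$ is stable or marginal. Then, as $N\to\infty$, $\lambda_0\to0$ and*

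$$
\boxed{\ \lambda_1\longrightarrow\Lambda=\min\Big\{\mu_1(m_*),\ \tau(m_*),\ \frac1{c(m_*)},\ \inf_{z\in Z\setminus\{m_*\}}e(z)\Big\}.\ }
\tag{11}
$$

*The same limits hold if the area measure is replaced by the microcanonical measure.*

The infimum over the empty set is $+\infty$. The set $Z$ may be infinite, and its points may be degenerate. The proof is in Appendix A.

**Corollary 3.** *The limit $\Lambda$ is positive if and only if $m_*$ is stable and every other state in $Z$ is unstable.*

*Proof.* Necessity follows from Proposition 1. If $m_*$ is stable, it is isolated in $Z$, so $Z\setminus\{m_*\}$ is compact. The continuous function $e$ has a positive infimum there if it vanishes nowhere. ∎

When $\varepsilon>\max_{\mathcal K}U$, the theorem always applies to the whole shell, with $m_*$ a global maximizer of $s$. If $\Lambda>0$, this maximizer is unique and nondegenerate. The implicit function theorem then makes the entropy $\max_m s$ smooth near $\varepsilon$. Thus the gap closes at every phase transition in this energy range.

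### Physical interpretation

The four terms in (11) are relaxation rates for Brownian motion on the shell. They correspond to a collective mode, a single rotor, the direction of the momentum vector, and escape from another stationary state. The gap closes only if the equilibrium becomes marginal or a second state without an unstable direction exists.

## 5. Known and generalized mean-field rotor models

Let $\Theta(x)$ be the mean of $\cos\theta$ under the density proportional to $e^{x\cos\theta}$. This ratio of modified Bessel functions is strictly concave for $x>0$, with $\Theta(0)=0$ and $\Theta'(0)=1/2$.

### 5.1 Isotropic HMF model

Here $U=(1-|m|^2)/2$ and $c(m)=2\varepsilon-1+|m|^2$. Stationary states satisfy $|z|=\Theta(|z|/c(z))$, so $z=0$ is the only one for $\varepsilon\ge3/4$. By (10), $\mu_1=1-1/(4\varepsilon-2)<1=\tau$, which proves (2).

For $1/2<\varepsilon<3/4$ the origin is unstable. The maximizers form a circle, and $\Lambda=0$.

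### 5.2 Mixed first–second harmonic model

Take the mixed model of [1] with $\Delta_1=\Delta_2=1$. Then $v_0=1/2$ and $\Phi=(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$. The matrix $J$ is the identity, except for an entry $\gamma$ coupling the two cosines. With $c=2\varepsilon-1$, the cosine block of $c^2\mathcal C$ is

$$
\begin{pmatrix}c-\frac12-2\gamma^2&\frac52\gamma(c-1)\\[2pt] \frac52\gamma(c-1)&4c-2-\frac12\gamma^2\end{pmatrix}.
$$

Its determinant is $(2c-1+\gamma^2)^2-\frac{25}4\gamma^2c^2$. For $\gamma=7/9$ this vanishes at $c=64/9$ and $c=64/639$. The sine entries vanish only at $c=1/2$.

Now $J>0$ and $\|J\|=16/9$. Since $|\Phi|^2=2$, the covariance of $\Phi$ under any density has norm at most $2$. A stationary state therefore satisfies

$$
|z|\le\frac{2|Jz|}{c(z)}\le\frac{32}{9c}\,|z|.
$$

For $c>32/9$ the origin is the only stationary state, and the entropy is $\frac12\log(2\varepsilon-1)$ up to a constant.

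So the criterion of [1] predicts a transition at $c=64/9$, that is $\varepsilon=73/18$, where the entropy is analytic and $\Lambda>0$. The disordered state actually becomes unstable at $c=8/9$, that is $\varepsilon=17/18$, where $\det\mathcal C\ne0$. The matrix (10) gives the correct value.

### 5.3 Generalized HMF model: the nematic branch

The nematic-to-ferromagnetic instability is deferred in [1]. As there, take $\Phi=(\cos\theta,\cos2\theta)$ and $U=\frac12[1-\Delta m_1^2-(1-\Delta)m_2^2]$, with $0<\Delta<1$. A nematic state $z=(0,R)$ with $R>0$ satisfies

$$
R=\Theta(h),\qquad h=(1-\Delta)R/c,\qquad c=2\varepsilon-1+(1-\Delta)R^2.
$$

The density $\rho_z$ is $\pi$-periodic, so $S$ is diagonal, with

$$
S_{11}=\frac2{1+R}-\frac\Delta c,\qquad S_{22}=\frac1{\Theta'(h)}-\frac{1-\Delta}c+2h^2.
$$

The inequality $\Theta'(h)<\Theta(h)/h$ gives $S_{22}>0$. By Proposition 1, the Ricci form is positive definite exactly when $c>\Delta(1+R)/2$. It degenerates at

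$$
\varepsilon=\frac12+\frac{\Delta(1+R)}4-\frac{(1-\Delta)R^2}2,
$$

which is the known thermodynamic line [14,15].

On the stable side, $\lambda_1$ has a positive limit in a small window around $z$. On the line, $\lambda_1\to0$ in every window containing $z$, because the upper bound in Theorem 2 does not use the hypothesis on $\partial O$.

## 6. Comparison with canonical stability

At temperature $c$, the canonical stability matrix is $S_{\rm can}=\Gamma_z^{-1}+U''/c$. Hence $S=S_{\rm can}+2P/c$. The extra term comes from the momentum components of $X_u$. On the disordered branch of [1] it vanishes, so (10) gives the Landau thresholds for every $J$.

Along a stable branch, differentiating $I'(z)+U'(z)/c=0$ gives $S\,dz/d\varepsilon=2U'/c^2$. Therefore

$$
\frac{dc}{d\varepsilon}=2\Big(1-\frac{2U'^{\mathsf T}S^{-1}U'}{c^2}\Big)=2\,\frac{\det S_{\rm can}}{\det S}.
$$

A stable state of negative specific heat is thus canonically unstable. It nevertheless has a positive Ricci form and a positive limiting gap in a small window. Where the ensembles disagree, the geometry follows the microcanonical one.

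## 7. Discussion and conclusions

The proposal of [1], that criticality is a loss of rigidity of the shell, becomes a theorem when rigidity is measured intrinsically. The Ricci form gives an exact local criterion on every branch, and it determines the collective part of the limiting spectral gap.

The result has limits. The gap vanishes throughout a coexistence interval, so locating a first-order transition inside that interval still requires comparing entropies. It also vanishes throughout a phase with a broken continuous symmetry, where further instabilities must be read from Proposition 1. We make no claim about the whole shell for $\varepsilon\le\max_{\mathcal K}U$, where it can contain critical points of $H$.

## Appendix A. Proof of Theorem 2

### A.1 Reduction to configuration space

Let $B$ be the $N\times r$ matrix with rows $N^{-1/2}\Phi'(\theta_i)^{\mathsf T}$. Its operator norm is bounded. Write $p=\sqrt{Nc(m)}\,\omega$ with $\omega\in S^{N-1}$. The induced metric becomes

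$$
\mathsf g+Nc(m)\,d\omega^2,\qquad \mathsf g=1+BPB^{\mathsf T},\qquad 1\le\mathsf g\le C.
$$

Put $d\nu=e^{-NG(m)}d\theta$. Up to constants, the area and microcanonical measures are $k^2d\nu\,d\omega$, with $k^4=(1+\langle v_m'^2\rangle_N/c)/c$ and $k^2=1/c$ respectively.

In both cases $|\nabla\log k|=O(N^{-1/2})$. The substitution $f\mapsto kf$ thus changes square roots of Rayleigh quotients by $O(N^{-1/2})$, and we may take $k=1$.

From now on, unmarked integrals are against $\nu$ and $\nabla$ is the flat gradient in $\theta$. On spherical harmonics of degree $\ell$, the Dirichlet form is

$$
\mathcal E(f)+\int\frac{\ell(\ell+N-2)}{Nc(m)}f^2,\qquad \mathcal E(f)=\int\mathsf g^{-1}(df,df).
\tag{12}
$$

Extend $G$ and $P\ge0$ smoothly from $\overline O$ to $\mathbb R^r$. The adjoint of $\partial_i$ in $L^2(\nu)$ is $\partial_i^*=-\partial_i+w_m'(\theta_i)$, and

$$
\operatorname{Hess}(NG)=\operatorname{diag}(w_m''(\theta_i))+BG''B^{\mathsf T}
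$$

has bounded norm. For a vector field $Y$, write $\partial^*Y=\sum_i\partial_i^*Y_i$. Since $[\partial_j,\partial_i^*]=\partial_i\partial_j(NG)$,

$$
\int(\partial^*Y)^2=\int\sum_{i,j}\partial_iY_j\,\partial_jY_i+\int\operatorname{Hess}(NG)(Y,Y).
\tag{13}
$$

### A.2 Away from stationary states

**Lemma 4.** *For any smooth $G$ and any finite list $\Psi$ of smooth functions on $\mathbb T$,*

$$
N\int|\langle\Psi\rangle_N-\langle\Psi\rangle_m|^2f^2\le C\int(|\nabla f|^2+f^2).
$$

*Proof.* It suffices to treat one function $\psi$. Put $y=\langle\psi\rangle_N-\langle\psi\rangle_m$. Let $u_m\in\mathcal H$ solve $w_m'u_m-u_m'=\psi-\langle\psi\rangle_m$; it depends smoothly on $m$.

Take $Y_i=y\,u_m(\theta_i)$. Since $\partial_iy$ and $\partial_im$ are $O(N^{-1})$, we have $\partial^*Y=Ny^2+O(1)$. Also,

$$
\int f^2\,\partial^*Y=2\int f\,Y\cdot\nabla f\le C\sqrt N\int|yf|\,|\nabla f|.
$$

Young's inequality finishes the proof. ∎

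### A.3 Near a stable state

**Lemma 5.** *Let $m_*$ be stable and $0<\lambda<\min\{\mu_1(m_*),\tau(m_*)\}$. There is a ball $V$ around $m_*$ such that, for large $N$, $\mathcal E(f)\ge\lambda\int f^2$ for every $f$ supported in $\{m\in V\}$ with $\int f=0$.*

*Proof.* **Step 1: isolating the state.** Choose $\lambda'>\lambda$ and concentric balls $V\Subset V'\Subset O\cap\operatorname{int}\mathcal K$ around $m_*$, such that $\mu_1,\tau>\lambda'$ and $I''+G''>0$ on $V'$.

Add to $G$ a large multiple of a smooth convex function that vanishes on $V$ and has uniformly positive Hessian on $\mathcal K\setminus V'$. Nothing changes on $V$, and now $I''+G''>0$ throughout $\operatorname{int}\mathcal K$. We use this modified $G$ for the rest of the proof.

The map $m\mapsto m-\langle\Phi\rangle_m$ now vanishes on $\mathcal K$ only at $m_*$, where its derivative $\Gamma S$ is invertible. Its norm is therefore at least $C^{-1}|m-m_*|$ on $\mathcal K$.

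For a smooth function $h$ on $\mathbb T^N$, put

$$
X=\nabla h,\qquad \mathcal N=\int(|\nabla^2h|^2+|X|^2).
$$

Lemma 4, applied to each $X_i$, and identity (13) give

$$
\int|m-m_*|^2|X|^2\le\frac{C\mathcal N}N,\qquad \mathcal N\le\int(\partial^*X)^2+C\int|X|^2.
\tag{14}
$$

**Step 2: averaging over one angle.** Let $\pi_i$ be the conditional density of $\theta_i$ given the other angles, and let $E_i$ be the corresponding expectation. Varying $\theta_i$ changes $m$ by $O(N^{-1})$. Hence

$$
\pi_i=\rho_m\,(1+O(N^{-1})),\qquad \partial_j\log\pi_i=O(N^{-1})\quad(j\ne i).
\tag{15}
$$

For fixed $\theta$, let $u_i(t)$ be $X_i$ with $\theta_i$ replaced by $t$. It is the derivative of a periodic function, so $u_i\in\mathcal H$. Put $\bar u=N^{-1}\sum_iu_i$. Applying $E_i$ to the $i$-th term and using (15), we obtain

$$
\int\sum_i\big[(\partial_iX_i)^2+(w_m''(\theta_i)-\lambda')X_i^2\big]
=\int\sum_i\big[T_m(u_i)-\lambda'\langle u_i^2\rangle_m\big]+O(\mathcal N/N).
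\tag{16}
$$

We claim also that

$$
\int\big|B^{\mathsf T}X-\sqrt N\,b_m(\bar u)\big|^2\le C\mathcal N/N.
\tag{17}
$$

Fix a component $a$ and put $A_i=\phi_a'(\theta_i)X_i$. By (15), the $a$-th component of the difference in (17) is

$$
N^{-1/2}\sum_i(A_i-E_iA_i)+O\Big(N^{-3/2}\sum_iE_i|X_i|\Big).
$$

The error term has squared norm $O(\mathcal N/N^2)$. For the main term, define

$$
Y_i=-\frac1{\pi_i(\theta_i)}\int_0^{\theta_i}\pi_i(t)\,(A_i-E_iA_i)\,dt.
$$

This function is periodic, and $\partial_i^*Y_i=A_i-E_iA_i$. By (15),

$$
|Y_i|+|\partial_iY_i|\le C(|A_i|+E_i|A_i|),\qquad
|\partial_jY_i|\le C\,E_i\big(|\partial_jA_i|+|A_i|/N\big)\quad(j\ne i).
$$

Thus $\int(|\nabla Y|^2+|Y|^2)\le C\mathcal N$. Identity (13) gives $\int(\partial^*Y)^2\le C\mathcal N$, which proves (17).

**Step 3: the sharp constant.** Apply (13) to $X$ and discard the nonnegative terms $(\partial_iX_j)^2$ with $i\ne j$. Equations (16) and (17) yield

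$$
\int(\partial^*X)^2-\lambda'\int\mathsf g(X,X)\ge\int\Xi-\frac{C\mathcal N}{\sqrt N},
$$

where

$$
\begin{aligned}
\Xi&=\sum_i\big[T_m(u_i)-\lambda'\langle u_i^2\rangle_m\big]+N\,b_m(\bar u)^{\mathsf T}(G''-\lambda'P)\,b_m(\bar u)\\
&=\sum_i\big[T_m(u_i-\bar u)-\lambda'\langle(u_i-\bar u)^2\rangle_m\big]+N\big[\mathcal R_m(\bar u)-\lambda'g_m(\bar u)\big].
\end{aligned}
$$

The second line shows that $\Xi\ge0$ for $m\in V$. Outside $V$, the first line gives $\Xi\ge-C|m-m_*|^2\sum_i\langle u_i^2\rangle_m$. By (15) and (14),

$$
\int\Xi\ge-C\int\big(|m-m_*|^2+N^{-2}\big)|X|^2\ge-C\mathcal N/N.
$$

Using the second bound in (14) and $\mathsf g\ge1$, we conclude that for large $N$ and all $h$,

$$
\int(\partial^*\nabla h)^2\ge\lambda\int\mathsf g(\nabla h,\nabla h).
$$

Given $f$ with $\int f=0$, solve $\partial^*\nabla h=f$. Then

$$
\int f^2=\int df(\nabla h)\le\mathcal E(f)^{1/2}\Big(\int\mathsf g(\nabla h,\nabla h)\Big)^{1/2}\le\mathcal E(f)^{1/2}\Big(\lambda^{-1}\int f^2\Big)^{1/2}.
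$$

For $f$ supported in $\{m\in V\}$, the modification of $G$ affects neither $\mathcal E(f)$ nor the integrals of $f$ and $f^2$. ∎

### A.4 Near an unstable state

**Lemma 6.** *Let $z\in Z$ and $0<\lambda<e(z)$. There are a finite list $\Psi_z$ containing $\Phi$ and a neighborhood $V_z$ of $\langle\Psi_z\rangle_z$ such that $\mathcal E(f)\ge\lambda\int f^2$ for every $f$ supported in $\{\langle\Psi_z\rangle_N\in V_z\}$.*

*Proof.* Let $u_1,\dots,u_n$ be $g_z$-orthonormal eigenfunctions for the negative eigenvalues. Define the vector fields $X_j=N^{-1/2}(u_j(\theta_i))_i$, and put

$$
q_j=\partial^*X_j=\sqrt N\,\langle w_m'u_j-u_j'\rangle_N.
$$

The derivative of $q_j$ along $X_j$, and the Gram matrix of these fields, are

$$
\begin{aligned}
X_jq_j&=\langle u_j(w_m'u_j-u_j')'\rangle_N+\langle\Phi'u_j\rangle_N^{\mathsf T}G''(m)\langle\Phi'u_j\rangle_N,\\
\mathsf g(X_j,X_k)&=\langle u_ju_k\rangle_N+\langle\Phi'u_j\rangle_N^{\mathsf T}P(m)\langle\Phi'u_k\rangle_N.
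\end{aligned}
$$

These are continuous, $N$-independent functions of a finite list $\langle\Psi_z\rangle_N$ of averages. At $\langle\Psi_z\rangle_z$ they equal $\mathcal R_z(u_j)=\mu_j$ and the identity matrix.

Choose $t\in(0,1)$ with $te(z)>\lambda$. Then choose $V_z$ so that on it the Gram matrix is at most $1/t$ and $-t\sum_jX_jq_j\ge\lambda$. For $Y=t\sum_jq_jX_j$, expanding $\int|\operatorname{grad}_{\mathsf g}f-fY|_{\mathsf g}^2\ge0$ gives

$$
\begin{aligned}
\mathcal E(f)&\ge\int f^2\big[\partial^*Y-\mathsf g(Y,Y)\big]\\
&=\int f^2\Big[t\sum_j(q_j^2-X_jq_j)-t^2\sum_{j,k}q_jq_k\,\mathsf g(X_j,X_k)\Big]\ge\lambda\int f^2.\qquad∎
\end{aligned}
$$

### A.5 The lower bound

There is nothing to prove if $\Lambda=0$. Otherwise fix $0<\lambda<\Lambda$. Then $m_*$ is stable and $Z\setminus\{m_*\}$ is compact. Shrink the ball $V$ of Lemma 5 so that $(N-1)/(Nc)\ge\lambda$ on it for large $N$.

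Cover $Z\setminus\{m_*\}$ by finitely many sets $\{z':\langle\Psi_z\rangle_{z'}\in V_z\}$ from Lemma 6. Merge their lists and $\Phi$ into one list $\Psi$, and put $M=\langle\Psi\rangle_N$. Choose smooth, $N$-independent functions $\chi_\alpha(M)$ with $\sum_\alpha\chi_\alpha^2=1$, as follows:

- $\chi_*$ is supported in $\{m\in V\}$;
- each $\chi_z$ is supported where Lemma 6 applies;
- $\chi_\infty$ vanishes near the compact set $\{\langle\Psi\rangle_z:z\in Z\}$.

Since $|\nabla\chi_\alpha(M)|^2=O(N^{-1})$, the product rule gives

$$
\mathcal E(f)\ge\sum_\alpha\mathcal E(\chi_\alpha f)-\frac CN\int f^2.
$$

For $m\in\overline O$, the equality $M=\langle\Psi\rangle_m$ forces $m\in Z$. By compactness, $|M-\langle\Psi\rangle_m|$ is bounded below on the support of $\chi_\infty f$. Lemma 4 then gives $\mathcal E(\chi_\infty f)\ge(N/C-C)\int(\chi_\infty f)^2$.

Lemma 6 controls each $\chi_zf$. For $\ell\ge1$, the last term of (12) controls $\chi_*f$. For $\ell=0$, Lemma 5 controls it under the single linear condition $\int\chi_*f=0$.

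The Rayleigh quotient is therefore at least $\lambda-o(1)$ on a subspace of codimension one. Hence $\liminf\lambda_1\ge\Lambda$.

### A.6 The upper bound

**A Gaussian limit.** Fix $z\in Z$. Take $g_z$-orthonormal eigenfunctions $u_1,\dots,u_n$, with $n\ge1$ and $\mu_{n+1}(z)>0$. Let $\psi_j$ be the $\rho_z$-centered function with $\psi_j'=u_j+(Pb_z(u_j))\cdot\Phi'$. For all $u\in\mathcal H$,

$$
g_z(u_j,u)=\langle\psi_j'u\rangle_z,\qquad \mathcal R_z(u_j,u)=\mu_j\langle\psi_j'u\rangle_z.
\tag{18}
$$

Let $\Psi$ be a basis of the span of the $\psi_j$ and the $\phi_a-z_a$. The map $u\mapsto y(u)=\langle\Psi'u\rangle_z=\langle\Psi\,\delta u\rangle_z$ is onto, and $b_z(u)$ is a linear function $b(y)$ of its value. Define

$$
\hat g(y)=\min_{y(u)=y}g_z(u),\qquad \hat{\mathcal R}(y)=\min_{y(u)=y}\mathcal R_z(u).
$$

The decomposition used for (9) gives

$$
\hat{\mathcal R}(y)=y^{\mathsf T}\mathrm{Cov}_{\rho_z}(\Psi)^{-1}y+b(y)^{\mathsf T}G''(z)\,b(y).
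\tag{19}
$$

For $\psi=\xi\cdot\Psi$, the dual form of $\hat g$ is

$$
\hat g^{-1}(\xi)=\sup_{u\in\mathcal H}\big[2\langle\psi'u\rangle_z-g_z(u)\big]
=\langle\psi'^2\rangle_z-\frac{\langle\psi'v_z'\rangle_z^2}{c+\langle v_z'^2\rangle_z}.
\tag{20}
$$

Here the maximizer over all of $L^2$ is a combination of $\psi'$ and $v_z'$, so it lies in $\mathcal H$.

By (18), $u_j$ solves both minimization problems at $y(u_j)$. Consequently, the vectors $y(u_j)$ are orthonormal eigenvectors of $\hat{\mathcal R}$ relative to $\hat g$, with eigenvalues $\mu_j$. If $y$ is orthogonal to all of them, every preimage of $y$ is $g_z$-orthogonal to $u_1,\dots,u_n$. The remaining eigenvalues are thus at least $\mu_{n+1}>0$.

Now take $f=F(y_N)$, where $y_N=\sqrt N\langle\Psi\rangle_N$ and $F$ is smooth and compactly supported. On the support of $f$ we have $m-z=b(y_N)/\sqrt N=O(N^{-1/2})$, so $f$ is admissible for large $N$.

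Up to a constant factor, the density of $\nu$ relative to $\rho_z^{\otimes N}$ is

$$
e^{-N[G(m)-G(z)-G'(z)\cdot(m-z)]}=e^{-\frac12b(y_N)^{\mathsf T}G''(z)b(y_N)}(1+o(1)),
$$

uniformly on that support. Under $\rho_z^{\otimes N}$, the vector $y_N$ obeys the classical central limit theorem. The quantity $\mathsf g^{-1}(d(\xi\cdot y_N),d(\xi\cdot y_N))$ is the last expression in (20), with empirical averages and with $m$ in place of $z$. It is bounded and converges in probability to (20). Using (19), we find

$$
\frac{\mathcal E(f)}{\int f^2}\longrightarrow
\frac{\int\hat g^{-1}(dF)\,e^{-\hat{\mathcal R}/2}\,dy}{\int F^2e^{-\hat{\mathcal R}/2}\,dy}.
\tag{21}
$$

By polarization, the convergence is uniform on finite-dimensional spaces of functions $F$.

In eigencoordinates, the limiting operator is a sum of operators $-\partial_y^2+\sigma y\partial_y$. Each is unitarily equivalent to $-\partial_y^2+\sigma^2y^2/4-\sigma/2$. Its spectrum is $\{\max(-\sigma,0)+l|\sigma|:l=0,1,\dots\}$ if $\sigma\ne0$, and $[0,\infty)$ if $\sigma=0$.

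The infimum of the limit in (21) is therefore $e(z)$. For $z=m_*$ it is $0$, and the second min–max value is $\mu_1(m_*)$.

**Test functions.** Given $\eta>0$, choose $f_0=F(y_N)$ at $m_*$ with limiting quotient below $\eta$. This proves $\lambda_0\to0$. Four two-dimensional test spaces now bound $\lambda_1$.

1. The second min–max value at $m_*$ gives $\limsup\lambda_1\le\mu_1(m_*)$.

2. For $z\ne m_*$, pair $f_0$ with a test function at $z$. Their supports are disjoint for large $N$, so $\limsup\lambda_1\le e(z)+\eta$.

3. Pair $f_0$ with $\omega_1f_0$, which lies in the sector $\ell=1$. By (12), $\limsup\lambda_1\le1/c(m_*)+\eta$.

4. Let $\psi$ be an eigenfunction of $\psi\mapsto\delta\psi'$ with eigenvalue $\tau(m_*)$. Pair $f_0$ with $f_1=(\psi(\theta_1)-\psi(\theta_2))f_0$. Exchanging $\theta_1$ and $\theta_2$ shows that they are orthogonal both in $L^2(\nu)$ and for $\mathcal E$. Under $\rho_{m_*}^{\otimes N}$, the pair $(\theta_1,\theta_2)$ is asymptotically independent of $y_N$. The product rule and $\mathsf g^{-1}\le1$ therefore give $\limsup\lambda_1\le(\sqrt{\tau(m_*)}+\sqrt\eta)^2$.

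Letting $\eta\to0$ gives $\limsup\lambda_1\le\Lambda$. Together with Section A.5, this proves Theorem 2. ∎
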